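\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\bff}{\mathbf f}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfm}{\mathbf m}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\bs}{\backslash}
\newcommand{\x}{\times}
\newcommand{\nr}{\mathrm n}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
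\newcommand{\mx}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\title[Horocycles and Yoshida lifts]{Horocycles and the non-vanishing of Yoshida lifts modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Hsieh and Namikawa that Yoshida lifts do not vanish modulo a prime. It uses neither Ratner's theorems nor the distribution of CM points. These are replaced by a direct argument on sums of functions along $p$-adic horocycles.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Yoshida \cite{yo80,yo84} used the theta series of a definite quaternion algebra to attach a Siegel modular form of degree two to a pair of elliptic newforms, and he conjectured that it is nonzero under suitable local conditions. For square-free levels this was settled by B\"ocherer and Schulze-Pillot \cite{bsp91,bsp97}. Modulo a prime, Jia \cite{ji10} treated scalar-valued lifts assuming Artin's conjecture on primitive roots, and Hsieh and Namikawa \cite{hn17} treated vector-valued lifts unconditionally. Our aim is a simpler proof of the theorem of Hsieh and Namikawa.

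Here is the setting. For $i=1,2$ let $f_i$ be a newform of weight $2k_i+2$ on $\Gamma_0(N_i)$, with $k_1\geq k_2\geq0$. We suppose that $N_i=N^-N_i^+$, where $N^-$ is square-free, has an odd number of prime factors, and is prime to $N_i^+$. Put $N^+=\mathrm{lcm}(N_1^+,N_2^+)$ and $N=N^-N^+$. Write $\epsilon_q(f_i)$ for the Atkin--Lehner sign at $q$, which is $1$ if $q\nmid N_i$. The local condition is
\begin{equation}\label{LR}\tag{LR}
\epsilon_q(f_1)=\epsilon_q(f_2)\quad\text{whenever }\ord_q(N_1)=\ord_q(N_2)>0.
\end{equation}
For an imaginary quadratic field $K$ of discriminant $-\Delta_K$ we consider the condition
\begin{equation}\label{Heeg}\tag{Heeg}
\text{the primes dividing $N^-$ are inert in $K$, and those dividing $N^+$ split.}
\end{equation}
Let $\lambda$ be a place of $\ol\Q$ over a prime $\ell$, and let $\theta^*=\sum_S\bfa(S)q^S$ be the Yoshida lift of the $\lambda$-adically normalized quaternionic forms attached to $f_1,f_2$ (see \S\ref{SS:theta}).

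\begin{thmA}[{\cite[Theorems A and 5.3]{hn17}}]
Suppose that \eqref{LR} holds, that $\ell>2k_1$ and $\ell\nmid2N$, and that the residual Galois representations $\ol\rho_{f_i,\lambda}$ are absolutely irreducible. Then all $\bfa(S)$ are $\lambda$-integral, and infinitely many are nonzero modulo $\lambda$. More precisely, if $K$ satisfies \eqref{Heeg} and $\ell\nmid\Delta_K$, then $\bfa(S)\not\equiv0\pmod\lambda$ for infinitely many $S$ with $\Q(\sqrt{-\det S})=K$.
\end{thmA}

By the theorems of Chebotarev and Brauer--Nesbitt, irreducibility implies that
\begin{equation}\label{NE}\tag{NE}
\text{for each $i$, some prime $q\nmid\ell N$ has $a_q(f_i)\not\equiv q^{k_i}(1+q)\pmod\lambda$.}
\end{equation}
This is the only form in which we use it. Since \eqref{NE} holds for all large $\ell$, we recover the following consequence, also found in \cite{hn17}.

\begin{corB}
Under \eqref{LR}, we have $\theta^*\neq0$.
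\end{corB}

The proof in \cite{hn17} has two parts. First, the Bessel periods of $\theta^*$ are expressed through toric periods, by a case-by-case study of double cosets in an orthogonal group. Second, the toric periods are shown to be nonzero modulo $\lambda$ by appeal to the argument of Chida and Hsieh \cite[Theorem 5.9]{ch18}. That argument follows Vatsal \cite{va02,va03} and rests on the distribution of CM points \cite{cv05}, hence on Ratner's theorems on $p$-adic unipotent flows \cite{ra95}. Shah \cite{sh09} gave a direct proof of the relevant orbit closure theorem, in an article of some thirty-five pages. The later results on such periods that we know, for instance \cite{hu,bhko}, have the same dependence on unipotent rigidity.

Our main point is that no description of orbit closures or of invariant measures is needed. It suffices to rule out a \emph{linear relation} $\phi_0+\dots+\phi_r=0$ along horocycles, where the $\phi_j$ are functions on $\SL_2(\Qp)$ invariant under different lattices. If the relation holds on two nearby horocycles, we let them drift apart and subtract. This gives a relation with fewer terms, so we can argue by induction (Theorem \ref{T:horo}). We also shorten the first part: in Proposition \ref{P:toric} the relevant Fourier coefficients are read off from the theta series as a convolution on a ring class group. Beyond textbook material, the proof quotes only strong approximation and the Howe--Moore theorem.

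Several ideas are borrowed. The reduction to a product of two toric periods, and the factor $e(\chi)$ below, come from \cite{hn17}. The passage to a sum over the torsion of the ring class group, and the separate treatment of the genus subgroup, are due to Vatsal \cite{va02,va03}, and in higher weight to Chida and Hsieh \cite{ch18}. The model for deducing non-vanishing from linear independence is Sinnott's proof \cite{si87} of Washington's theorem. The drift of nearby points in one fibre is the mechanism of Ratner's work on joinings \cite{ra83}. Lemma \ref{L:apart} is a simple case of the non-concentration arguments of Dani--Margulis \cite{dm93} and Benoist--Quint \cite{bq11}. What we need of these ideas is proved below. As far as we know, Theorem \ref{T:horo} has not been proved in this way before. Our result on toric periods is weaker than that of \cite{ch18}, since it gives infinitely many conductors rather than almost all, but it yields the whole of Theorem A.

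We fix notation in \S\ref{S:notation}. In \S\ref{S:yoshida} we prove integrality and relate Fourier coefficients to toric periods. The argument with horocycles occupies \S\ref{S:horo}, and the proof of Theorem A is completed in \S\ref{S:nonvan}.

\section{Notation and definitions}\label{S:notation}

\subsection{Quaternion algebras}
For an abelian group $M$ put $\wh M=M\otimes\wh\Z$ and $M_q=M\otimes\Z_q$. Identify $\C$ with $\ol\Q_\ell$ compatibly with $\lambda$. Let $\cO$ be the valuation ring, and write $\lambda$ also for its maximal ideal. The hypotheses of Theorem A are in force throughout.

Let $D$ be the definite quaternion algebra of discriminant $N^-$, with main involution $*$ and reduced norm $\nr$. A superscript $1$ denotes elements of norm one. Let $R$ be an Eichler order of level $N^+$. For $q\nmid N^-$ identify $D_q$ with $\mathrm M_2(\Q_q)$ so that $R_q$ consists of the integral matrices with lower left entry in $N^+\Z_q$. Fix also an isomorphism
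\begin{equation}\label{E:split}
R\otimes\cO\simeq\mathrm M_2(\cO),
\end{equation}
through which $D$ and $D_\ell$ embed in $\mathrm M_2(\C)$.

\subsection{Automorphic forms}\label{SS:forms}
Let $\cW_i$ be the module of homogeneous polynomials of degree $2k_i$ in $\cO[X_i,Y_i]$. The group $\GL_2(\C)$ acts on $\cW_i\otimes\C$ by $\tau_i(g)Q=(\det g)^{-k_i}Q((X_i,Y_i)g)$. This action preserves the pairing $\pair{\cdot}{\cdot}$ whose nonzero values on monomials are
\[\pair{X_i^aY_i^{2k_i-a}}{X_i^{2k_i-a}Y_i^a}=(-1)^a\tbinom{2k_i}{a}^{-1}.\]
As $\ell>2k_i$, the pairing is perfect on $\cW_i$, and $\cW_i/\lambda$ is irreducible under $R_\ell^1\simeq\SL_2(\Z_\ell)$.

Let $\bff_i:\wh D^\x\to\cW_i\otimes\C$ be the newform of level $N_i^+$ that corresponds to $f_i$ under the Jacquet--Langlands correspondence. It has the following properties.
\begin{itemize}
\item $\bff_i(\gamma gu)=\tau_i(\gamma)\bff_i(g)$ for $\gamma\in D^\x$ and $u\in\wh\Q^\x\wh R^\x$.
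\item For $q\nmid N$, the sum of $\bff_i$ over the $q+1$ cosets in $gR_q^\x\diag(q,1)R_q^\x/R_q^\x$ equals $q^{-k_i}a_q(f_i)\bff_i(g)$.
\item For $q\mid N^+$ and $e=\ord_q(N_i)$, right translation by $\mx01{-q^e}0\in D_q^\x$ multiplies $\bff_i$ by $\epsilon_q(f_i)$. For $q\mid N^-$, a uniformizer of $D_q$ multiplies it by $-\epsilon_q(f_i)$.
\end{itemize}
The function $\wh\bff_i(g)=\tau_i(g_\ell)^{-1}\bff_i(g)$ is left $D^\x$-invariant. As in \cite{hn17}, we scale $\bff_i$ so that $\wh\bff_i$ has values in $\cW_i$ and is nonzero modulo $\lambda$.

\subsection{Two standard theorems}
We use the following results.
\begin{itemize}
\item[(SA)] \emph{Strong approximation} \cite{vi80}. For $q\nmid N^-$, the set $D^1D_q^1$ is dense in $\wh D^1$. We use it together with the basic facts that $\nr(D^\x)=\Q_{>0}$, that $D^\x\bs\wh D^\x$ is compact, and that $R[1/q]^1$ is a cocompact lattice in $D_q^1=\SL_2(\Q_q)$.
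\item[(HM)] \emph{Mixing} \cite{hm79}. If $\Gamma$ is a lattice in $G=\SL_2(\Qp)$ and $A,A'\subset\Gamma\bs G$ are nonempty and open, then $Ag$ meets $A'$ for all $g$ outside a compact subset of $G$.
\end{itemize}

\section{Yoshida lifts}\label{S:yoshida}

\subsection{The theta series}\label{SS:theta}
For $x\in\mathrm M_2(\C)$ put $[x]_{ij}=(X_i,Y_i)\,x\,{}^{\rm t}(Y_j,-X_j)$. For $x=(x_1,x_2)\in D^2$ let $S_x$ be the symmetric matrix of the form $\nr(Xx_1+Yx_2)$, and put
\[P(x)=[x_1x_2^*]_{11}^{\,k_1-k_2}\,[Xx_1+Yx_2]_{12}^{\,2k_2}\in\cW_1\otimes\cW_2\otimes\C[X,Y].\]
This is the polynomial $P_{\underline k}$ of \cite[\S3.6]{hn17}. From $d^*\mx01{-1}0=\mx01{-1}0{}^{\rm t}d$ we get
\begin{equation}\label{E:equiv}
P(axd^{-1})=\nr(ad^{-1})^{k_1}\,\bigl(\tau_1(a)\otimes\tau_2(d)\bigr)P(x)\qquad(a,d\in D^\x).
\end{equation}
For $g\in\wh D^\x$ put $\Gamma(g)=D^\x\cap g\wh R^\x g^{-1}$, a group of order dividing $24$. Let $\nu=\nu(g_1,g_2)$ be the positive rational number in $\nr(g_1g_2^{-1})\wh\Z^\x$. The \emph{Yoshida lift} is the series $\theta^*(Z)=\sum_S\bfa(S)e^{2\pi\sqrt{-1}\Tr(SZ)}$ with
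\begin{equation}\label{E:FC}
\bfa(S)=\sum_{g_1,g_2}\frac{2}{\sharp\Gamma(g_1)\,\sharp\Gamma(g_2)}
\sum_{\substack{x\in(D\cap g_1\wh Rg_2^{-1})^2\\S_x=\nu S}}
\nu^{-k_1}\pair{P(x)}{\bff_1(g_1)\otimes\bff_2(g_2)},
\end{equation}
where $g_1$ and $g_2$ run over $D^\x\bs\wh D^\x/\wh R^\x$. By \eqref{E:equiv}, the inner summand is unchanged by the action
\begin{equation}\label{E:action}
(g_1,g_2,x)\mapsto(ag_1,dg_2,axd^{-1})\qquad(a,d\in D^\x),
\end{equation}
so the choice of representatives is immaterial.

This is the definition of \cite{hn17}, written as a sum. There $\bff_1\otimes\bff_2$ is integrated against the theta kernel of $P(x)e^{-2\pi\Tr S_x}\otimes1_{\wh R^2}$ over the adelic quotient of $\SO(D)=\{(a,d):\nr(a)=\nr(d)\}/\mathbb G_m$. The integrand is invariant under the compact group generated by $\SO(D)(\R)$ and the pairs with entries in $\wh R^\x$, and this group is given volume one. Since $\nr(D^\x)=\Q_{>0}$ and $\nr(\wh R^\x)=\wh\Z^\x$, its orbits correspond to the pairs $(g_1,g_2)$ above, which can be chosen of norm one. The orbit of $(g_1,g_2)$ has volume $2/(\sharp\Gamma(g_1)\sharp\Gamma(g_2))$. We shall not need the modularity of $\theta^*$.

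\subsection{Integrality}
\begin{prop}\label{P:integral}
Every $\bfa(S)$ lies in $\cO[X,Y]$.
\end{prop}
\begin{proof}
By weak approximation, take the $g_i$ in \eqref{E:FC} trivial at $\ell$. Then $\nu\in\cO^\x$, and $\bff_i(g_i)$ and $P(x)$ are integral. This settles the case $\ell>3$.

Let $\ell=3$, so that $k_i\leq1$. We must cancel the factors $3$ in the denominators. Suppose that $\zeta\in\Gamma(g_i)$ has order $3$, and put $M=(1+\tau_i(\zeta)+\tau_i(\zeta)^2)\cW_i$. The vector $\bff_i(g_i)$ is fixed by $\zeta$, hence by $\Q(\zeta)^\x$ because $k_i\leq1$. Take $q$ as in \eqref{NE}. Then $\zeta$ permutes the $q+1$ cosets in the Hecke relation at $g_i$, and each free orbit contributes an element of $M$. If $q\equiv2\pmod3$, no coset is fixed. If $q\equiv1\pmod3$, two are fixed, namely those of $\alpha g_i$ and $\ol\alpha g_i$ with $\alpha\in\Z[\zeta]$ of norm $q$, and each contributes $\bff_i(g_i)$. Hence $(q^{-k_i}a_q(f_i)-m)\bff_i(g_i)\in M$ for an integer $m\equiv1+q\pmod3$, and so $\bff_i(g_i)\in M$.

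The sum $\sum_xP(x)$ in \eqref{E:FC} is integral and invariant under $\Gamma(g_1)\x\Gamma(g_2)$. Its pairing with $\bff_1(g_1)\otimes\bff_2(g_2)$ therefore acquires a factor $3$ for each $i$ with $3\mid\sharp\Gamma(g_i)$.
\end{proof}

\subsection{Fourier coefficients and toric periods}\label{SS:toric}
Fix $K$ with \eqref{Heeg} and $\ell\nmid\Delta_K$, and fix a prime $p\geq5$ which is inert in $K$ and does not divide $\ell N$. By \eqref{Heeg} we can embed $K$ in $D$ and find $\varsigma\in\wh D^\x$ such that $\varsigma^{-1}\cO_K\varsigma$ lies in $\wh R$ and is diagonal at the primes dividing $N^+$. After conjugating the embedding we may take $\varsigma_\ell=1$. Replacing $R$ by $D\cap\varsigma\wh R\varsigma^{-1}$ and $\bff_i$ by $\bff_i(\,\cdot\,\varsigma)$ does not change \eqref{E:FC}. Nor does conjugating \eqref{E:split} by an element of $\GL_2(\cO)$ and applying that element to the values of $\bff_i$. Since $\cO_K\otimes\cO\simeq\cO\x\cO$, we may thus assume the following:
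\begin{itemize}
\item $\cO_K\subset R$, and $K_q$ is the diagonal subalgebra of $D_q$ for $q\mid N^+$;
\item \eqref{E:split} sends $\alpha\in K$ to $\diag(\alpha,\ol\alpha)$.
\end{itemize}
The vector $v_i=(X_iY_i)^{k_i}$ is then fixed by $K_\ell^\x$. Define
\[F_i:D^\x\bs\wh D^\x\to\cO,\qquad F_i(g)=\pair{v_i}{\wh\bff_i(g)}.\]
This function is right invariant under $\wh\Q^\x\cO_{K,\ell}^\x\prod_{q\neq\ell}R_q^\x$. It equals $\pair{v_i}{\bff_i(g)}$ when $g_\ell\in K_\ell^\x$.

Put $\cO_n=\Z+p^n\cO_K$ and $C_n=\wh K^\x/K^\x\wh\cO_n^\x$. We say that $h\in D_p^\x$ has \emph{conductor $p^n$} if $K_p\cap hR_ph^{-1}=\cO_{n,p}$. Such $h$ form one double coset $K_p^\x hR_p^\x$, because a lattice in $K_p$ is principal over its order. For such an $h$ and a character $\chi$ of $C_n$, define the toric period
\[\Theta_i(\chi)=\sum_{t\in C_n}\chi(t)F_i(th).\]
Another choice of $h$ multiplies it by a root of unity. Let $\varpi_q=\diag(1,q)\in K_q^\x$ for $q\mid N^+$, let $\varpi_q=1$ for $q\mid N^-$, and put
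\[e(\chi)=\prod_{q\mid N}\Bigl(1+\epsilon_q(f_1)\epsilon_q(f_2)\,\chi(\varpi_q)^{\ord_q(N_1/N_2)}\Bigr).\]

\begin{prop}\label{P:toric}
Let $n\geq1$, and let $\chi$ be a character of $C_n$ which does not factor through $C_{n-1}$. If $\bfa(S)\equiv0\pmod\lambda$ for all $S$ with $4\det S=p^{2n}\Delta_K$, then
\[e(\chi)\,\Theta_1(\chi)\,\Theta_2(\chi^{-1})\equiv0\pmod\lambda.\]
\end{prop}
\begin{proof}
Represent a class in $C_n$ by $\sigma\in\wh K^\x$ with $\sigma_\ell=1$. Let $z=(z_1,z_2)$ be a basis of $K\cap\sigma\wh\cO_n$, and put $\nu_0=\nu(\sigma,1)$ and $S=S_z/\nu_0$. Then $4\det S=p^{2n}\Delta_K$.

Formula \eqref{E:FC} is a sum over the orbits of \eqref{E:action} on triples $(g_1\wh R^\x,g_2\wh R^\x,x)$, each weighted by $2/\sharp(\text{stabilizer})$. For any such triple, $x_1^{-1}x_2$ and $z_1^{-1}z_2$ have the same trace and norm. By the Skolem--Noether theorem, every orbit therefore contains a triple with $x=z$. The stabilizer of $z$ is the diagonal $K^\x$. The conditions on a triple $(g_1,g_2,z)$ say that $g_1^{-1}\sigma\wh\cO_ng_2\subset\wh R$ and that $g_1^{-1}\sigma g_2$ has unit norm. Equivalently,
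\[g_1\in\sigma g_2\wh R^\x\quad\text{and}\quad g_2\in\cE:=\{g\in\wh D^\x:g^{-1}\cO_ng\subset\wh R\}.\]
Next put $\xi=z_1X+z_2Y$, $\xi'=\ol z_1X+\ol z_2Y$ and $d=z_1\ol z_2-\ol z_1z_2\in\cO^\x$. Then $\cO[X,Y]=\cO[\xi,\xi']$ and
\[P(z)=(dX_1Y_1)^{k_1-k_2}(\xi X_1Y_2-\xi'Y_1X_2)^{2k_2}.\]
The coefficient of $(\xi\xi')^{k_2}$ here is a unit times $v_1\otimes v_2$. Taking this coefficient in $\bfa(S)$ gives
\begin{equation}\label{E:conv}
\sum_{g\in K^\x\bs\cE/\wh R^\x}\frac{2}{\sharp(K^\x\cap\Gamma(g))}\,
\pair{v_1}{\bff_1(\sigma g)}\pair{v_2}{\bff_2(g)}\in\lambda.
\end{equation}

We list the local factors of $\wh K^\x\bs\cE/\wh R^\x$.
\begin{itemize}
\item At $q\nmid pN$ there is one class, as $\cO_{K,q}$-stable lattices are principal.
\item At $p$ there is one class for each conductor $p^m$ with $m\leq n$.
\item At $q\mid N^+$ we classify pairs $L\supset L'$ of lattices, stable under the integral diagonal matrices, with $L/L'\simeq\Z_q/N^+$. There are two classes, represented by $1$ and $w_q=\mx01{-1}0$.
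\item At $q\mid N^-$ there are two classes, represented by $1$ and a uniformizer $w_q$.
\end{itemize}
Multiply \eqref{E:conv} by $\chi(\sigma)$ and sum over $\sigma\in C_n$. The terms in which $g_p$ has conductor less than $p^n$ disappear, by the assumption on $\chi$. The remaining $g$ are the elements $thw$, where $t\in C_n$ and $w$ is a product of distinct $w_q$'s. For these, $K^\x\cap\Gamma(g)=\cO_n^\x=\{\pm1\}$. Thus
\[\sum_w\Bigl(\sum_{t\in C_n}\chi(t)F_1(thw)\Bigr)\Bigl(\sum_{t\in C_n}\chi^{-1}(t)F_2(thw)\Bigr)\in\lambda.\]
For $q\mid N^+$ we have $w_q=\varpi_q^{-e}\mx01{-q^e}0$ for every $e$. By \S\ref{SS:forms}, a factor $w_q$ with $q\mid N$ therefore multiplies the summand by $\epsilon_q(f_1)\epsilon_q(f_2)\chi(\varpi_q)^{\ord_q(N_1/N_2)}$. So the sum equals $e(\chi)\Theta_1(\chi)\Theta_2(\chi^{-1})$.
\end{proof}

\section{Linear relations along horocycles}\label{S:horo}

\subsection{The statement}
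In this section $p\geq5$ is a prime, $\F$ is a finite field, $G=\SL_2(\Qp)$ and $u(t)=\mx1t01$. A \emph{ball} is a subgroup $p^m\Zp$ of $\Qp$, and proportions of a ball refer to Haar measure. Let $\Gamma_0,\dots,\Gamma_r$ be cocompact lattices in $G$ such that
\[\Gamma_0\cap\Gamma_j\text{ is finite for }1\leq j\leq r.\]
Put $\cX_j=\Gamma_j\bs G$, and let $G$ act diagonally on $\cX=\cX_0\x\dots\x\cX_r$. A function $\Phi:\cX\to\F$ is called \emph{admissible} if
\[\Phi(y)=\phi_0(y_0)+\dots+\phi_r(y_r)\]
with each $\phi_j$ locally constant and $\phi_0$ not constant. We also view $\Phi$ as a function on $G$, through the diagonal map $G\to\cX$.

\begin{thm}\label{T:horo}
Given finitely many admissible functions, there exist $g\in G$, a ball $B$, and an unbounded set of $t\in\Qp$ for which none of the functions vanishes identically on $g\,u(t+B)$.
\end{thm}

We shall construct a measure on $\cX$ for which all the closed $u(\Qp)$-invariant sets
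\[Z_\Phi=\{y\in\cX:\Phi(yu(t))=0\text{ for all }t\in\Qp\}\qquad(\Phi\text{ admissible})\]
are null.

\subsection{Three standard lemmas}
\begin{lm}\label{L:minimal}
Every $u(\Qp)$-orbit in $\cX_0$ is dense.
\end{lm}
\begin{proof}
Let $U\subset1+p\mathrm M_2(\Zp)$ be a principal congruence subgroup of $G$, and let $a=\diag(p^n,p^{-n})$ with $n\geq0$. The triangular decomposition of $U$ gives $a^{-1}Ua\subset u(\Qp)U$. There are finitely many $U$-orbits in $\cX_0$. By (HM), for large $n$ the translate by $a$ of any one of them meets all of them. So for every $y$, the set $yu(\Qp)U\supset(ya^{-1}U)a$ is all of $\cX_0$.
\end{proof}

\begin{lm}\label{L:maximal}
Let $B_*$ be a ball or $\Qp$. Let $\mu$ be a finite $u(B_*)$-invariant measure on a compact metric $G$-space, and let $E,O$ be Borel sets. Suppose that for almost every $y\in E$ there is a ball $B\subset B_*$ such that $yu(t)\in O$ for at least half of the $t\in B$. Then $\mu(E)\leq2\mu(O)$.
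\end{lm}
\begin{proof}
By exhaustion we may suppose that $B_*$ is a ball. Let $E_B$ be the set of all points for which $B$ is the largest ball in $B_*$ with the stated property. These sets are disjoint and cover almost all of $E$. Each $E_B$ is $u(B)$-invariant, so averaging over $B$ gives $\mu(E_B)\leq2\mu(E_B\cap O)$.
\end{proof}

The third lemma describes how nearby horocycles drift apart. It rests on the identity
\begin{equation}\label{E:conj}
u(-t)\begin{pmatrix}a&b\\c&d\end{pmatrix}u(t)=\begin{pmatrix}a-ct&b+(a-d)t-ct^2\\c&d+ct\end{pmatrix}.
\end{equation}
We write $\|\cdot\|$ for the maximum norm.

\begin{lm}\label{L:drift}
Let $\rho>1$ be a power of $p$, and let $U\subset G$ be a compact open subgroup. There is a compact open subgroup $V$ with the following property. For every finite family $(g_j)_{j\in J}$ in $u(\Zp)V$, not contained in $u(\Zp)$, there are a ball $B$ and a map $\beta:B\to\Qp^J$ such that
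\begin{enumerate}
\item $u(-t)g_ju(t)\in u(\beta_j(t))U$ and $\|\beta(t)\|\leq p\rho$ for all $t\in B$ and $j\in J$;
\item $\|\beta(t)\|\geq\rho$ for at least half of the $t\in B$.
\end{enumerate}
\end{lm}
\begin{proof}
Take $V\subset1+p\mathrm M_2(\Zp)$. A left factor in $u(\Zp)$ only adds an element of $\Zp$ to $\beta_j$, so we may suppose that $g_j=\mx{a_j}{b_j}{c_j}{d_j}\in V$. The polynomials $\beta_j(t)=(a_j-d_j)t-c_jt^2$ are not all zero. Let $T\in p^\Z$ be minimal with
\[M:=\max_j\max\bigl(|a_j-d_j|T,\ |c_j|T^2\bigr)\geq\rho,\]
and let $B=\{|t|\leq T\}$. Then $\|\beta(t)\|\leq M\leq p\rho$ on $B$. A nonzero polynomial of degree at most two over $\F_p$ has at most two roots. Hence $\|\beta(t)\|=M$ on a proportion at least $1-2/p>1/2$ of $B$. Finally $|c_jt|^2\leq p\rho|c_j|$ on $B$. By \eqref{E:conj}, the difference $u(-t)g_ju(t)-u(\beta_j(t))$ therefore tends to zero uniformly as $V$ shrinks. Since $\beta$ is bounded, this gives (1).
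\end{proof}

\subsection{A measure on sequences}
The group $\Gamma_0$ is infinite, so it contains $\gamma_0,\gamma_1,\dots$ with $\gamma_k\gamma_l^{-1}\notin\pm\Gamma_j$ for all $k\neq l$ and $j\geq1$. The sets $\gamma_k^{-1}\Gamma_j\gamma_l$ then consist of countably many non-scalar matrices. Choose $g_0\in G$ whose first column is an eigenvector of none of them, and let $x^{(k)}\in\cX$ be the image of $\gamma_kg_0$. The points $x^{(k)}$ all have the same component in $\cX_0$, whereas
\begin{equation}\label{E:generic}
\text{if $x_j^{(l)}=x_j^{(k)}g$ with $j\geq1$ and $k\neq l$, then $g$ is not upper triangular.}
\end{equation}

Consider the compact space of sequences $(y^{(0)},y^{(1)},\dots)$ in $\cX$. Let $\bfm'$ be a weak limit point, as the ball $B$ grows, of the distribution of $(x^{(k)}u(t))_{k\geq0}$ for $t$ uniform in $B$. Let $\bfm$ be a weak limit point, as $n\to\infty$, of the average of the first $n$ shifts of $\bfm'$. Then $\bfm$ is a probability measure, invariant under $u(\Qp)$ and under the shift. Almost surely all the $y^{(k)}$ have the same component in $\cX_0$. Let $\mu$ be the distribution of $y^{(0)}$ under $\bfm$.

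We first check that the other components stay apart in the limit.

\begin{lm}\label{L:apart}
For $j,k\geq1$ we have $y_j^{(k)}\notin y_j^{(0)}u(\Zp)$ almost surely.
\end{lm}
\begin{proof}
Let $\eta$ be the distribution of $(y_j^{(0)},y_j^{(k)})$. For $A\subset G$ put $[A]=\{(y,ya):y\in\cX_j,\ a\in A\}$, and let $A_\rho=\{u(b):\rho\leq|b|\leq p\rho\}$. A discrete subgroup of $G$ has no nontrivial unipotent element, so the sets $[A_\rho]$ for $\rho=p,p^3,p^5,\dots$ are disjoint. It therefore suffices to prove that $\eta([u(\Zp)])\leq2\eta([A_\rho])$ for each such $\rho$. This follows, on letting $U$ shrink, from
\begin{equation}\label{E:EO}
\eta(E)\leq2\eta(O),\qquad E=[u(\Zp)V],\quad O=[A_\rho U],
\end{equation}
where $U$ and $V$ are as in Lemma \ref{L:drift}.

Since $E$ is open and $O$ is compact, \eqref{E:EO} is preserved by averages and weak limits. So we need only prove it for the distribution of $zu(t)$, where $z=(x_j^{(l)},x_j^{(l+k)})$ is fixed and $t$ is uniform in a sufficiently large ball $B_*$.

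Suppose that $t_0\in B_*$ and $zu(t_0)=(y,yg)$ with $g\in u(\Zp)V$. By \eqref{E:generic}, $g\notin u(\Zp)$. Lemma \ref{L:drift} gives a ball $B$ with $zu(t_0+t)\in O$ for at least half of the $t\in B$. By Lemma \ref{L:maximal}, it remains to see that $B\subset B_*$. If not, then $B\supset B_*$. The element $g'=u(t_0)gu(-t_0)$ then satisfies $x_j^{(l+k)}=x_j^{(l)}g'$, and $u(-t)g'u(t)$ lies in the compact set $\{u(b):|b|\leq p\rho\}U$ for all $t\in B_*$. Only finitely many $g'$ in this compact set satisfy the first condition. By \eqref{E:generic} and \eqref{E:conj}, each of them violates the second once $B_*$ is large.
\end{proof}

\subsection{Shortening a relation}
\begin{prop}\label{P:null}
If $\Phi$ is admissible, then $\mu(Z_\Phi)=0$.
\end{prop}
\begin{proof}
We use induction on the size of $J=\{j\geq1:\phi_j\neq0\}$. If $J$ is empty, then so is $Z_\Phi$, by Lemma \ref{L:minimal}. Suppose that $J$ is not empty.

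The $b\in\Qp$ for which $\phi_0-\phi_0(\,\cdot\,u(b))$ is constant form an open subgroup, on which this constant is a homomorphism to $\F$. If the subgroup were $\Qp$, the homomorphism would vanish by divisibility, and $\phi_0$ would be constant by Lemma \ref{L:minimal}. So the subgroup is a ball. Fix a power $\rho>1$ of $p$ exceeding its radius.

Let $\mathcal B=\{\beta\in\Qp^J:\rho\leq\|\beta\|\leq p\rho\}$. For $\beta\in\mathcal B$ put $\beta_0=0$, choose $i\in J$ with $|\beta_i|\geq\rho$, and define
\[\Phi_\beta(y)=\sum_{j\in J\cup\{0\}}\bigl(\phi_j(y_ju(\beta_j))-\phi_j(y_ju(\beta_i))\bigr).\]
This function is admissible by the choice of $\rho$, and its $i$-th term is zero. Only finitely many functions $\Phi_\beta$ occur, as $\mathcal B$ is compact. By induction, $Z'=\bigcup_\beta Z_{\Phi_\beta}$ is null. It is therefore enough to prove that $\mu(Z_\Phi)\leq2\mu(O)$ for every open set $O\supset Z'$.

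Suppose that $y,y'\in Z_\Phi$ and $\beta\in\mathcal B$ satisfy $y_0'=y_0$ and $y_j'=y_ju(\beta_j)$ for $j\in J$. Then
\[\Phi_\beta(yu(t))=\Phi(y'u(t))-\Phi(yu(t+\beta_i))=0\]
for all $t$, so $y\in Z'$. By compactness, there is thus a compact open subgroup $U$ such that, for $y,y'\in Z_\Phi$ and $\beta\in\mathcal B$,
\begin{equation}\label{E:near}
y_0'=y_0\ \text{ and }\ y_j'\in y_ju(\beta_j)U\ \ (j\in J)\quad\Longrightarrow\quad y\in O.
\end{equation}

Take $V$ from Lemma \ref{L:drift}, and partition $Z_\Phi$ according to the finitely many $V^{r+1}$-orbits in $\cX$. Apply Poincar\'e recurrence to the shift: for almost every sequence with $y^{(0)}\in Z_\Phi$, some $y^{(k)}$ with $k\geq1$ lies in the same part as $y^{(0)}$. With Lemma \ref{L:apart}, this shows that for $\mu$-almost every $y\in Z_\Phi$ there is $y'\in Z_\Phi$ such that
\[y_0'=y_0,\qquad y_j'=y_jg_j\ \text{ with }g_j\in V,\ g_j\notin u(\Zp)\quad(j\in J).\]
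Let $B$ be the ball attached to $(g_j)$ by Lemma \ref{L:drift}. Applying \eqref{E:near} to $yu(t)$ and $y'u(t)$, we find that $yu(t)\in O$ for at least half of the $t\in B$. Lemma \ref{L:maximal} now gives $\mu(Z_\Phi)\leq2\mu(O)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:horo}]
Let $W_B$ be the open set of $y\in\cX$ such that none of the given functions vanishes identically on $yu(B)$. By Proposition \ref{P:null} the union of the $W_B$ has full measure, so $\mu(W_B)>0$ for some ball $B$. If each orbit $x^{(k)}u(t)$ met $W_B$ only for a bounded set of $t$, the construction of $\mu$ would give $\mu(W_B)=0$. So we may take $g=\gamma_kg_0$ for some $k$.
\end{proof}

\section{The non-vanishing of toric periods}\label{S:nonvan}

We return to the setting of \S\ref{SS:toric}, with $G=D_p^1$. The reduction $\ol F_i$ of $F_i$ modulo $\lambda$ is also right invariant under $1+\ell R_\ell$, so it takes finitely many values. Choose a finite field $\F\subset\cO/\lambda$ containing these values and the $p$-th roots of unity. Let $p^s$ be the exact power of $p$ dividing $\sharp\F^\x$.

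\subsection{Ring class groups}\label{SS:class}
Put $C_\infty=\wh K^\x/K^\x\wh\Q^\x\prod_{q\neq p}\cO_{K,q}^\x$. The group $\cO_{K,p}^\x/\Zp^\x$ maps to $C_\infty$ with finite kernel and cokernel. Hence the torsion subgroup $C_\tor$ is finite and $C_\infty/C_\tor\simeq\Zp$. For $n\geq1$ the image $I_n$ of $\cO_{n,p}^\x$ is isomorphic to $\Zp$, and $C_n=C_\infty/I_n$. Put $\delta=\sqrt{-\Delta_K}$. For $n\geq2s$ we have an isomorphism
\begin{equation}\label{E:inertia}
p^{-s}\Zp/\Zp\simeq I_{n-s}/I_n,\qquad b\mapsto1+p^nb\delta.
\end{equation}
For each such $n$, fix a faithful character $\chi_n$ of the cyclic $p$-group $C_\infty/C_\tor I_n$. It does not factor through $C_{n-1}$, and $\chi_n^{p^s}$ has kernel $C_\tor\x I_{n-s}$.

Since $K\cap\Qp=\Q$, the ideles trivial at $p$ have image
\[\bigoplus_{q\neq p}K_q^\x/\Q_q^\x\cO_{K,q}^\x\ \subset\ C_\infty.\]
In particular, $\varpi_q$ has infinite order for $q\mid N^+$. The torsion subgroup $C_\gen$ of this direct sum is the product of the groups of order two generated by uniformizers $\pi_q\in K_q$ for $q\mid\Delta_K$. Choose ideles $\sigma_0=1,\sigma_1,\dots,\sigma_r$ representing $C_\tor/C_\gen$. For $j\geq1$ the class of $\sigma_j$ has no representative trivial at $p$, so
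\begin{equation}\label{E:irrational}
\sigma_{j,p}\notin K^\x\Qp^\x\qquad(j\geq1).
\end{equation}

\subsection{Construction of admissible functions}
For a faithful character $\psi:p^{-s}\Zp/\Zp\to\F^\x$ and $g\in\wh D^\x$, put
\[F_i'(g)=\sum_\pi\ol F_i(g\pi),\qquad F_i^\psi(g)=\sum_{b\in p^{-s}\Zp/\Zp}\psi(b)F_i'(gu(b)),\]
where $\pi$ runs over the products of distinct $\pi_q$'s.

\begin{lm}\label{L:nonconstant}
There is $\alpha=\alpha_{i,\psi}\in K^\x$, viewed in $K_p^\x\subset\wh D^\x$, such that $g\mapsto F_i^\psi(\alpha g)$ is not constant on $G$.
\end{lm}
\begin{proof}
Consider functions on $D^\x\bs\wh D^\x$ that are right invariant under an open subgroup. Call such a function \emph{degenerate} if it is right invariant under $\wh D^1$. By (SA), invariance under $\SL_2(\Q_q)$ for one $q\nmid N^-$ is enough. Invariance under a subgroup of $\SL_2(\Q_q)$ strictly containing $\SL_2(\Z_q)$ is also enough. Indeed, such a subgroup contains some $\diag(q^m,q^{-m})\neq1$ by the Cartan decomposition, hence both triangular unipotent subgroups.

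\emph{The function $\ol F_i$ is not degenerate.} Suppose that it is. If $k_i=0$, it is a nonzero constant, since $\wh D^\x=D^\x\wh D^1\wh R^\x$. The Hecke relation then contradicts \eqref{NE}. If $k_i>0$, the values of $\wh\bff_i$ are orthogonal modulo $\lambda$ to the vectors $\tau_i(\gamma)v_i-v_i$ with $\gamma\in R_\ell^1$. These span $\cW_i/\lambda$ by irreducibility, which contradicts the normalization of $\bff_i$.

\emph{The function $F_i'$ is not degenerate.} Let $q\mid\Delta_K$, and let $\phi$ be right $R_q^\x$-invariant. If $\phi+\phi(\,\cdot\,\pi_q)$ is degenerate, then $\phi$ is invariant under both $R_q^1$ and $\pi_q^{-1}R_q^1\pi_q\not\subset R_q^1$, so it is degenerate too. Apply this to one $q$ after another.

\emph{The function $F_i^\psi$ is nonzero.} Right translation by the matrices $\diag(a,1)$ with $a\in\Zp^\x$ permutes the $F_i^\psi$ transitively. So if one vanished, all would. By Fourier inversion, $F_i'$ would then be invariant under $u(p^{-1})$, and hence degenerate.

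Now $F_i^\psi$ is right invariant under an open subgroup $U'$ of $\prod_{q\neq p}R_q^\x$ with $\nr(U')=\prod_{q\neq p}\Z_q^\x$. Namely, take $\cO_{K,\ell}^\x(1+\ell R_\ell)$ at $\ell$, the Iwahori subgroup $R_q^\x\cap\pi_qR_q^\x\pi_q^{-1}$ at $q\mid\Delta_K$, and $R_q^\x$ elsewhere. As $\nr(\cO_{K,p}^\x)=\Zp^\x$, (SA) gives $\wh D^\x=D^\x\cO_{K,p}^\x GU'$. Thus $F_i^\psi$ is not identically zero on $\alpha G$ for some $\alpha\in K_p^\x$, and by continuity we may take $\alpha\in K^\x$. It is not constant there, because $u(p^{-s})$ multiplies it by $\psi(-p^{-s})\neq1$.
\end{proof}

\begin{lm}\label{L:admissible}
There are lattices $\Gamma_0,\dots,\Gamma_r$ as in \S\ref{S:horo} for which all the functions
\[\Phi_{i,\psi}(g)=\sum_{j=0}^rF_i^\psi(\alpha_{i,\psi}\,\sigma_j\,g)\qquad(g\in G)\]
are admissible.
\end{lm}
\begin{proof}
Each $F_i^\psi$ is left $D^\x$-invariant and right invariant under an open subgroup, and each $\alpha_{i,\psi}$ commensurates $R[1/p]^1$. So there is a subgroup $\Gamma$ of finite index in $R[1/p]^1$ such that the $j$-th term of every $\Phi_{i,\psi}$ is left invariant under $\Gamma_j=\sigma_{j,p}^{-1}\Gamma\sigma_{j,p}$. The term with $j=0$ is not constant, by Lemma \ref{L:nonconstant}.

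Let $j\geq1$ and $\sigma=\sigma_{j,p}$. By \eqref{E:irrational} and Hilbert's Theorem 90, $\ol\sigma/\sigma\notin K$. Write $D=K\oplus K\omega$, where $\omega a=\ol a\omega$ for $a\in K$. For $a,b\in K$, the element
\[\sigma^{-1}(a+b\omega)\sigma=a+b(\ol\sigma/\sigma)\omega\]
lies in $D$ only if $b=0$. Hence $\Gamma_0\cap\Gamma_j$ is a discrete subgroup of the compact group $K_p^1$, and so is finite.
\end{proof}

\subsection{The non-vanishing of Yoshida lifts}
\begin{prop}\label{P:nonvan}
We have $\Theta_1(\chi_n)\Theta_2(\chi_n^{-1})\not\equiv0\pmod\lambda$ for infinitely many $n$.
\end{prop}
\begin{proof}
Apply Theorem \ref{T:horo} to the functions $\Phi_{i,\psi}$, obtaining $g$, $B$ and arbitrarily large $t$. The lower left entry $c$ of $g^{-1}\delta g$ is nonzero, since $K_p$ is a field. Define $n$ by the condition that $\kappa=-p^nct^2$ is a unit, so that $n\to\infty$ with $|t|$. By \eqref{E:conj}, uniformly for $h\in g\,u(t+B)$,
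\[p^nh^{-1}\delta h-\mx0\kappa00\longrightarrow0\qquad(|t|\to\infty).\]
For large $t$, every such $h$ therefore has conductor $p^n$ and satisfies
\begin{equation}\label{E:unip}
(1+p^nb\delta)\,h\in h\,u(\kappa b)\GL_2(\Zp)\qquad(b\in p^{-s}\Zp).
\end{equation}

Let $i\in\{1,2\}$, and let $\chi$ be the reduction of $\chi_n$ if $i=1$ and of $\chi_n^{-1}$ if $i=2$. Reduction is injective on roots of unity of $p$-power order. So by \eqref{E:inertia}, the rule $\psi(\kappa b)=\chi(1+p^nb\delta)$ defines a faithful character $\psi$. Choose $h\in g\,u(t+B)$ with $\Phi_{i,\psi}(h)\neq0$. We must show that
\begin{equation}\label{E:sum}
\sum_{\sigma\in C_n}\chi(\sigma)\ol F_i(\sigma h)\neq0.
\end{equation}

Let $p^m$ be the order of $\chi$. The order of $\sharp\F$ modulo $p^m$ is $p^{m-s}$, so $[\F(\chi):\F]=p^{m-s}$. Representatives of the $p^m$-th roots of unity modulo the $p^s$-th roots span $\F(\chi)$ over $\F$, and hence form a basis. Thus if the sum in \eqref{E:sum} vanished, so would its part over each coset of $C_\tor\x I_{n-s}/I_n$. But by \eqref{E:unip}, the part over the coset of $\alpha=\alpha_{i,\psi}$ is
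\[\chi(\alpha)\sum_{j=0}^r\ \sum_{b\in p^{-s}\Zp/\Zp}\psi(\kappa b)\,F_i'(\alpha\sigma_jhu(\kappa b))=\chi(\alpha)\,\Phi_{i,\psi}(h)\neq0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem A]
Integrality is Proposition \ref{P:integral}. Fields $K$ as in the theorem exist, since only finitely many local conditions are imposed. Fix any one of them, and consider the factor of $e(\chi_n)$ at a prime $q\mid N$. If $\ord_q(N_1)=\ord_q(N_2)$, it equals $2$ by \eqref{LR}. Otherwise $q\mid N^+$, and $\varpi_q$ has infinite order in $C_\infty/C_\tor$. For large $n$ the factor is then $1\pm\zeta$, where $\zeta\neq1$ is a root of unity of $p$-power order. This is a unit because $p\nmid2\ell$. Hence $e(\chi_n)\in\cO^\x$ for all large $n$.

By Propositions \ref{P:toric} and \ref{P:nonvan}, there are infinitely many $n$ for which some $S$ with $4\det S=p^{2n}\Delta_K$ has $\bfa(S)\not\equiv0\pmod\lambda$. These matrices are distinct, and $\Q(\sqrt{-\det S})=K$ for each of them.
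\end{proof}

\end{document}
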